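\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{algor}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}{\operatorname{size}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Decomposing Sparse Polynomials]{Decomposing Sparse Polynomials in
Randomized Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one can decide whether an integer polynomial $f$ is a
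composition $g(h)$ in randomized time polynomial in the number of variables,
the number of terms, and the bit-lengths of the coefficients and exponents of
$f$. Within the same time bound we find the outer factors $g$ of all
decompositions, apart from those visible in the exponents of $f$. Nothing is
assumed about the number of terms of $h$. (A test with this complexity was
known for perfect powers, while earlier general algorithms have cost depending
on the degree or the sparsity of $h$.) Randomness is needed only for
verification: we recover $g$ deterministically, by extrapolating the Taylor
coefficients of $h$ at $1$ from values of $f^{1/\deg g}$ on a short arc outside
the unit circle.
\end{abstract}

\maketitle

\section{Introduction}
Writing a polynomial as a composition of simpler ones is a basic operation in
computer algebra, with uses in solving equations and computing subfields. For
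polynomials given by the list of all their coefficients, polynomial-time
algorithms in characteristic $0$ go back to Kozen and Landau \cite{KL} and von
zur Gathen \cite{vzG}. However, a polynomial is often given by its nonzero
terms only, and then its degree can be exponential in the length of its
description. Davenport and Carette included decomposition among their
challenges for this sparse encoding \cite{DC}. Giesbrecht and Roche gave a
randomized polynomial-time test for the special case of perfect powers
\cite{GR}. Here we settle the general case over the integers.

Throughout, $f\in\Z[x_1,\ldots,x_n]$ is a non-constant polynomial with $t$
terms, total degree $d$, and coefficients of absolute value at most $H$. We put
$\size(f):=nt\log_2(4dH)$, and time means bit operations. A
\emph{decomposition} of $f$ is an identity $f=g(h)$ between polynomials, with
$g$ univariate of degree at least $2$. Coefficients are complex unless another
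field is named. We call $g$ the \emph{outer factor} and $h$ the \emph{inner
factor}. The pairs $(g,h)$ and $(g\circ\ell^{-1},\ell\circ h)$, for $\ell$ of
degree $1$, are \emph{equivalent}. As we recall in Section \ref{sec:back}, an
equivalence class is determined by $\deg g$ and has a representative over $\Q$.

A decomposition is \emph{monomial} if $h=ax^\gamma+b$. Such an inner factor
occurs exactly when every exponent vector of $f$ is an integer multiple of
$\gamma$, at least one of the multipliers being $\geq2$. Our main theorem
handles all the remaining decompositions.

\begin{thm}\label{thm:main}
There is a randomized algorithm that, given $f$ and $\eps\in(0,1)$, runs in
time $\size(f)^{O(1)}\log(2/\eps)$ and outputs a list of polynomials in
$\Q[y]$. With probability at least $1-\eps$, the list consists of exactly one
outer factor from each equivalence class of non-monomial decompositions of $f$.
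\end{thm}

\noindent
The proof is in Section \ref{sec:main}, where the algorithm appears as
Algorithm \ref{alg:main}.

\begin{cor}\label{cor:bpp}
The following problems, with sparsely encoded input, are in $\mathbf{BPP}$.
\begin{enumerate}
\item Given $f\in\Z[x]$, is $f=g(h)$ for some $g,h$ of degree at least $2$?
\item Given $f\in\Z[x_1,\ldots,x_n]$ with $n\geq2$, is $f-\lambda$ irreducible
over $\C$ for all but finitely many $\lambda\in\C$?
\end{enumerate}
\end{cor}

\noindent
Indeed, the relevant monomial decompositions are detected by gcd computations
on the exponents and, for $f=ax^d+b$ in (1), by testing $d$ for primality. By
the Bertini--Krull Theorem \cite[Sec.\ 3.3]{Sch}, the answer in (2) is yes
precisely when $f$ has no decomposition.

\begin{rem}
Our algorithm can err in either direction, and we make no attempt to optimize
the exponent in its running time. We do not know a deterministic
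polynomial-time test, even for the case of perfect squares.
\end{rem}

\subsection{Why Not Compute the Inner Factor First?}
Suppose $f\in\Z[x]$ is monic and $r\mid\deg f$. The polynomial part of the
expansion of $f^{1/r}$ at infinity is the \emph{approximate $r$th root} of $f$.
Up to equivalence it is the only possible inner factor when $\deg g=r$, and the
dense algorithms compute it first and then solve for $g$. For sparse input this
plan meets two obstacles. The first is that no polynomial bound is known for
the number of terms of an inner factor. The second is that even one coefficient
of the approximate root can be hard to find.

\begin{prop}\label{prop:hard}
It is $\mathbf{NP}$-hard to decide whether the approximate square root of a
sparsely encoded monic $f\in\Z[x]$ of even degree has a nonzero constant term.
\end{prop}

\noindent
The short proof is in Section \ref{sec:hard}.

\subsection{Recovering Outer Factors Deterministically}
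Both obstacles can be avoided by an algorithm that only has to be correct when
a decomposition exists.

\begin{thm}\label{thm:det}
There is a deterministic algorithm that, given $f$ and $r\geq2$, runs in time
$(r\size(f))^{O(1)}$ and outputs an outer factor $g\in\Q[y]$ of $f$ of degree
$r$ whenever $f$ has one. If we are also given an upper bound $s$ on the number
of terms of a corresponding inner factor, then we can find $h$ with $f=g(h)$ in
deterministic time $(rs\size(f))^{O(1)}$.
\end{thm}

\noindent
We prove this in Section \ref{sec:det}. For monic univariate $f$ the idea is as
follows. With a suitable normalization, $f^{1/r}=h+O(1/|h|)$ wherever $h$ is
large. So we can evaluate $h$ very accurately along a short arc slightly
outside the unit circle. Since $h$ is a polynomial of known degree and moderate
height, we can extrapolate from this arc back to $x=1$. Extrapolation magnifies
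errors, but we arrange that it loses less accuracy than we gained by moving
outward. Rounding then gives the derivatives of $h$ at $1$ exactly, and these
determine $g$ by linear algebra.

\subsection{Earlier Results on Sparse Decomposition}
For sparse integer polynomials, factors of small degree can be found in
polynomial time \cite{Len}, but detecting a common factor \cite{Pla} and
testing irreducibility \cite{CGHN} are $\mathbf{NP}$-hard. The last fact
contrasts with Corollary \ref{cor:bpp}(2).

Zannier bounded the degree of the outer factor of a non-monomial decomposition
by a quadratic in $t$ \cite{Zan07}, and we will use this bound. He also bounded
the number of terms of the inner factor by a very rapidly growing function of
$t$, and parametrized all decompositions for each fixed $t$ \cite{Zan08}.

On the algorithmic side, Shparlinski recognized sparse squares over finite
fields by random evaluation \cite{Shp}. Giesbrecht and Roche extended this to
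all perfect powers, over $\Z$ and in any number of variables, and computed the
root in output-sensitive time \cite{GR}. (See \cite{HCQG} for recent work in
bounded total degree.) Our verification step also rests on random evaluation.
For perfect powers, however, the outer factor is known in advance. General
sparse decomposition is studied in \cite{Lyu,Gie}. Lyu's algorithm has cost
depending on the sparsity of the output, so the second assertion of Theorem
\ref{thm:det} is a result of the same kind. What is new in Theorem
\ref{thm:main}, and in the first assertion of Theorem \ref{thm:det}, is that
the size of $h$ plays no role.

\section{Background}\label{sec:back}
We write $\|\cdot\|_1$ for the sum of the absolute values of the coefficients
of a polynomial, and put $L:=\|f\|_1\leq tH$. The lexicographically leading
term of $f$ is $cx^\alpha$.

\subsection{Uniqueness in One Variable}
For the moment let $f\in F[x]$, where $F$ is any field in which $r\neq0$, and
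let $cx^{rm}$ be the leading term of $f$. Put $S:=f/(cx^{rm})-1$. The binomial
coefficients $\binom{1/r}{j}$ lie in $r^{-2j}\Z$, so we can form
\begin{equation}\label{eq:binom}
(f/c)^{1/r}:=x^m\sum_{j\geq0}\binom{1/r}{j}S^j\in F((1/x)).
\end{equation}
Let $h^*$ be the sum of the terms of positive degree in this series. Let $g^*$
be the unique polynomial of degree at most $r$ such that $f-g^*(h^*)$ has no
terms of degree $0,m,\ldots,rm$. Its coefficients are found one at a time from
the top, and its leading term is $cy^r$. The next fact is classical
\cite{KL,vzG}.

\begin{lem}\label{lem:unique}
Suppose $f=g(h)$ over an extension of $F$, where $\deg g=r$, $h$ is monic, and
$h(0)=0$. Then $(g,h)=(g^*,h^*)$.
\end{lem}

\begin{proof}
We have $f/c=h^r(1+O(1/h))$. A series in $1/x$ with constant term $1$ has only
one $r$th root with constant term $1$. So \eqref{eq:binom} equals
$h\cdot(1+O(1/h))$, which differs from $h$ by terms of degree at most $0$. Thus
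$h=h^*$, and then $g=g^*$.
\end{proof}

Write $g^*=c\prod_{l=1}^r(y-\beta_l)$, and let $\beta$ be the mean of the
$\beta_l$. If $f$ has an outer factor of degree $r$, we call
$(g^*(y+\beta),\,h^*-\beta)$ its \emph{standard decomposition} of degree $r$.
Its inner factor is monic, and the roots of its outer factor sum to $0$.

\begin{ex}
For $f=x^4+4x^3-8x$ and $r=2$ we get $h^*=x^2+2x$ and $g^*=y^2-4y$. The
standard decomposition is $(y^2-4,\;x^2+2x-2)$.
\end{ex}

\subsection{Heights of the Factors}
An inner factor has small coefficients, however many terms it has. For perfect
powers, compare \cite[Thm.\ 2.9]{GR}.

\begin{lem}\label{lem:height}
Let $(g,h)$ be a standard decomposition of $f\in\Z[x]$, with $\deg g=r$ and
$\deg h=m$, and put $B:=3L$. Then:
\begin{enumerate}
\item $rc\,h\in\Z[x]$ and $(rc)^rg\in\Z[y]$.
\item All roots of $g$ have absolute value at most $B$, and
$|h(x)|\leq B\max\{1,|x|\}^m$ for all $x\in\C$.
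\end{enumerate}
\end{lem}

\begin{proof}
We start from $f/c=\prod_l(h^*-\beta_l)$. For a prime $p$, let $\|\cdot\|_p$ be
the maximum $p$-adic absolute value of the coefficients, which is
multiplicative by Gauss's Lemma. Since $h^*$ is monic with no constant term,
\[
\|h^*-\beta_l\|_p=\max\{\|h^*\|_p,|\beta_l|_p\}\geq\max\{1,|\beta_l|_p\}.
\]
The product of these norms is at most $1/|c|_p$. Hence $\|ch^*\|_p\leq1$ and
$\|g^*\|_p\leq1$ for every $p$. So $ch^*$ and $g^*$ have integer coefficients.
In particular $rc\beta\in\Z$, and (1) follows.

The Mahler measure is also multiplicative. It is at least
$\max\{1,|\beta_l|\}$ for $h^*-\beta_l$, and at most $L$ for $f/c$. So
$|\beta_l|\leq L$ for all $l$, and the roots $\beta_l-\beta$ of $g$ have
absolute value at most $2L$. If $|x|\leq1$ then
$\prod_l|h^*(x)-\beta_l|\leq L$, so some factor is at most $L$. Therefore
$|h^*(x)|\leq2L$ and $|h(x)|\leq3L$. For $|x|>1$, apply the maximum principle
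to $h(x)/x^m$.
\end{proof}

\subsection{Several Variables and Reduction Modulo Primes}\label{sub:kron}
Put $D:=d+1$, and let $\widehat P(x):=P(x^{D^{n-1}},\ldots,x^D,x)$ be the
Kronecker substitution. It maps the monomials with all exponents less than $D$
bijectively to $1,x,\ldots,x^{D^n-1}$, and turns lexicographic order into order
by degree. In particular $\widehat f$ has the same coefficients as $f$, and
$\size(\widehat f)=O(\size(f))$.

Suppose $f=g(h)$ with $\deg g=r$. Comparing leading terms shows that $r$
divides every coordinate of $\alpha$, which we write as $r\mid\alpha$. Also
$\deg h\leq d$, so $\widehat h$ determines $h$, and
$\widehat f=g(\widehat h)$. By Lemma \ref{lem:unique}, the class of $(g,h)$ is
then determined by $r$ and has a representative over $\Q$. Moreover, every
outer factor of $\widehat f$ of degree $r$ is then an outer factor of $f$.

\begin{thm}[Zannier {\cite[Thm.\ 1]{Zan07}, \cite[Thm.\ A]{Zan08}}]
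\label{thm:zan}
If $g,h\in\C[x]$ are non-constant, $h$ is not of the form $ax^m+b$, and $g(h)$
has at most $t$ terms, then $\deg g\leq2t(t+1)$.
\end{thm}

\noindent
Applying this to $\widehat f$ gives the same bound for non-monomial
decompositions in $n$ variables. We also need to know that few primes create
new decompositions.

\begin{lem}\label{lem:primes}
Suppose $r\geq2$, $r\mid\alpha$, and $f$ has no outer factor of degree $r$.
Then there is a nonzero multiple $\Delta$ of $rc$, with
$\log|\Delta|=O(D^{3n}\log(2L))$, such that for every prime $p\nmid\Delta$ the
reduction of $f$ has no outer factor of degree $r$ over $\overline{\F}_p$.
\end{lem}

\begin{proof}
Form $(g^*,h^*)$ from $\widehat f$, whose degree is $rm<D^n$. Let $h_0$ be the
polynomial with all exponents less than $D$ and $\widehat{h_0}=h^*$. By
assumption $R:=f-g^*(h_0)\neq0$. Let $\Delta$ be $rc$ times the numerator of a
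nonzero coefficient of $R$.

For $p\nmid rc$, the construction of $g^*$ and $h_0$ commutes with reduction
mod $p$. Suppose the reduction of $f$ is $g(h)$ with $\deg g=r$. We may assume
that $h$ has leading coefficient $1$ and no constant term. By Lemma
\ref{lem:unique}, $(g,h)$ is the reduction of $(g^*,h_0)$. So $R$ reduces to
$0$ and $p\mid\Delta$.

It remains to bound $\Delta$. By \eqref{eq:binom}, $\|h^*\|_1\leq(2L)^m$, and
$\delta:=(r^2c)^m$ is a common denominator for $h^*$. We compute $g^*$ from
$\widehat f$ by $r+1$ subtractions. Each removes a power $(h^*)^j$, with
$j\leq r$, multiplied by a coefficient of the current remainder. By induction,
$\|R\|_1\leq L(1+(2L)^{rm})^{r+1}$ and $\delta^{r(r+1)}R$ has integer
coefficients. Thus $\log|\Delta|=O(r^2m\log(2rL))=O(D^{3n}\log(2L))$.
\end{proof}

\section{Proving Theorem \ref{thm:det}}\label{sec:det}
By Section \ref{sub:kron} we may replace $f$ by $\widehat f$. So let
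$f=\sum_{l=1}^tc_lx^{a_l}$ with $a_1<\cdots<a_t=d$ and $c_t=c$. We may assume
$d=rm$ with $m\in\Z$, since otherwise there is no outer factor of degree $r$.
We use the coordinate $x=e^{z/m}$ and set
\[
\Phi(z):=e^{-rz}f(e^{z/m})=\sum_{l=1}^tc_le^{-\lambda_lz},\qquad
\lambda_l:=\frac{d-a_l}{m},\qquad
A:=\left\lceil\log_2\!\left(L(2tm)^t\right)\right\rceil .
\]
Note that $|\Phi(z)|\leq L$ when $\re z\geq0$. For a positive integer $u$, our
arc corresponds to the segment
\[
I_u:=\{u+\ii\tau\;:\;|\tau|\leq6u\}.
\]
We first show that most of these segments stay away from the zeros of $\Phi$.
We then approximate the inner factor on such a segment, and finally extrapolate
to $z=0$.

\subsection{Segments Where $f$ is Large}
We begin with a standard kind of estimate for exponential sums (see, e.g.,
\cite{Tij} for related bounds).

\begin{lem}\label{lem:disc}
Every closed disc of radius $1$ contains a point where $|\Phi|\geq Le^{-A}$.
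\end{lem}

\begin{proof}
The operator $\prod_{l<t}(1+\lambda_l^{-1}\frac{d}{dz})$ sends $\Phi$ to the
constant $c$. It has order $t-1$. Since $\lambda_l\geq1/m$ for $l<t$, its
coefficients are nonnegative with sum at most $(2m)^{t-1}$. Let $M$ be the
maximum of $|\Phi|$ on the disc. Cauchy's estimates at the center give
$1\leq|c|\leq(2m)^{t-1}(t-1)!\,M\leq(2tm)^tM$. So
$M\geq(2tm)^{-t}\geq Le^{-A}$.
\end{proof}

Call $u$ \emph{good} if $|\Phi|\geq Le^{-2A}$ and $|\Phi'/\Phi|\leq2A$
everywhere on $I_u$.

\begin{lem}\label{lem:good}
If $U\geq4800A$ is an integer, then more than half of the integers in $[U,2U]$
are good.
\end{lem}

\begin{proof}
Let $\zeta_1,\ldots,\zeta_Z$ be the zeros of $\Phi$ in the rectangle
$U/2\leq\re z\leq3U$, $|\im z|\leq13U$. By Lemma \ref{lem:disc} there is a
$z_0$ with $|z_0-U|\leq1$ and $|\Phi(z_0)|\geq Le^{-A}$. For each $j$ we have
$|z_0+\overline{\zeta_j}|\leq14U$, and so
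\[
\left|\frac{z_0-\zeta_j}{z_0+\overline{\zeta_j}}\right|^2
=1-\frac{4\re z_0\,\re\zeta_j}{|z_0+\overline{\zeta_j}|^2}
\leq1-\frac1{196}.
\]
The quotient of $\Phi$ by the Blaschke product
$\prod_j(z-\zeta_j)/(z+\overline{\zeta_j})$ is still bounded by $L$ on the
right half-plane. Evaluating at $z_0$ gives $e^{-A}\leq e^{-Z/392}$, that is,
$Z\leq392A$.

At most $6Z\leq2352A<U/2$ integers $u$ satisfy $|u-\re\zeta_j|<3$ for some $j$.
Let $u\in[U,2U]$ be any other integer, and let $z\in I_u$. The open disc of
radius $3$ about $z$ lies in the rectangle and contains no zero of $\Phi$. So
$v:=\log(L/|\Phi|)$ is nonnegative and harmonic there. By Lemma \ref{lem:disc},
$v\leq A$ at some point within distance $1$ of $z$. Harnack's inequality now
gives $v(z)\leq2A$, and its differential form gives
$|\Phi'(z)/\Phi(z)|=|\nabla v(z)|\leq\frac23v(z)\leq2A$.
\end{proof}

Now suppose that $f$ has a standard decomposition $(g,h)$ of degree $r$, and
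put $\eta(z):=h(e^{z/m})$. By Lemma \ref{lem:height},
\begin{equation}\label{eq:growth}
|\eta(z)|\leq Be^{\max\{\re z,\,0\}}\qquad\text{for all }z\in\C.
\end{equation}
The next lemma is a quantitative form of the Puiseux expansion of $h$ in powers
of $f^{-1/r}$, which is also used in \cite{Zan08}.

\begin{lem}\label{lem:root}
Let $u\geq4800A$ be good, and let $\phi$ be a continuous function on $I_u$ with
$\phi(z)^r=f(e^{z/m})/c$. Then there is an $r$th root of unity $\omega$ such
that $|\phi-\omega\eta|\leq3B^2e^{-u/2}$ on $I_u$.
\end{lem}

\begin{proof}
Let $b_1,\ldots,b_r$ be the roots of $g$. On $I_u$ we have
\[
e^{ru-2A}\leq\frac{e^{ru}|\Phi|}{|c|}=|\phi|^r=\prod_l|\eta-b_l|
\leq(|\eta|+B)^r.
\]
Since $r\geq2$ and $B\leq3e^A$, it follows that
$|\eta|\geq e^{u-A}-B\geq e^{u/2}>B$.

For $|y|>B$ define $\psi(y):=y\prod_l(1-b_l/y)^{1/r}$, using principal
branches. Because $\sum_lb_l=0$, the function $y(\psi(y)-y)$ is holomorphic at
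infinity. Its absolute value is at most $3|y|^2$, and hence at most $3B^2$ by
the maximum principle. So $|\psi(\eta)-\eta|\leq3B^2e^{-u/2}$ on $I_u$.
Finally, $\phi/\psi(\eta)$ is continuous on $I_u$ and its $r$th power is $1$,
so it is a constant $\omega$.
\end{proof}

\subsection{Extrapolating Back to the Unit Circle}
We need to express the Taylor coefficients of $\eta$ at $0$ through its values
on $I_u$, with weights much smaller than $e^{u/2}$. Our formula is a discrete
relative of Carleman's formula for analytic continuation (see \cite{Aiz}). Its
Gaussian factor plays the same role as in sampling theory \cite{SS}. Put
\[
K(z):=\exp\!\left(\frac z4+\frac{z^2}{8u}\right),\qquad
\Theta(z):=\frac{K(z)}{1-e^{2\pi(z-u)}}.
\]
Let $T_j$ be the Taylor polynomial of order $j$ at $0$ of the entire function
$1/\Theta$. For integers $k$ with $|k|\leq6u$, set
\[
z_k:=u+\ii k,\qquad w_{j,k}:=\frac{K(z_k)\,T_j(z_k)}{2\pi z_k^{\,j+1}}.
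\]

\begin{lem}\label{lem:extra}
For all integers $u\geq2$ and $j\geq0$, and every entire function $\eta$
satisfying \eqref{eq:growth}, we have
\[
\sum_{|k|\leq6u}|w_{j,k}|\leq8e^{3u/8}\qquad\text{and}\qquad
\Bigg|\frac{\eta^{(j)}(0)}{j!}-\sum_{|k|\leq6u}w_{j,k}\,\eta(z_k)\Bigg|
\leq40Be^{-u/8}.
\]
\end{lem}

\begin{proof}
On the unit disc, $|1/\Theta|\leq e^{5/16}(1+e^{-2\pi})<2$. So all Taylor
coefficients of $1/\Theta$ have absolute value at most $2$, and
\begin{equation}\label{eq:T}
\left|T_j(z)/z^{j+1}\right|\leq\frac2{u-1}\leq\frac4u
\qquad\text{for }|z|\geq u.
\end{equation}
For real $\xi$ and $\tau$,
\[
\log|K(\xi+\ii\tau)|=\frac\xi4+\frac{\xi^2}{8u}-\frac{\tau^2}{8u}.
\]
The sum of the first two terms is increasing for $\xi\geq-u$. It equals $-u/8$,
$3u/8$, and $u$ at $\xi=-u$, $u$, and $2u$ respectively. Thus
$\sum_k|w_{j,k}|\leq\frac{12u+1}{2\pi}\cdot\frac4u\,e^{3u/8}\leq8e^{3u/8}$.

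Next, integrate $\eta(z)\Theta(z)T_j(z)/z^{j+1}$ around the rectangle
$-u\leq\re z\leq2u$, $|\im z|\leq6u+\frac12$. The only possible poles inside
are $0$ and the $z_k$. Since $\Theta T_j=1+O(z^{j+1})$, the residue at $0$ is
$\eta^{(j)}(0)/j!$. The residue at $z_k$ is $-w_{j,k}\,\eta(z_k)$. On the
boundary we have the following bounds.
\begin{itemize}
\item On the left side, $|\eta\Theta|\leq Be^{-u/8}/(1-e^{-4\pi u})$.
\item On the right side, $|\eta\Theta|\leq Be^{3u}/(e^{2\pi u}-1)$.
\item On the horizontal sides $e^{2\pi(z-u)}$ is a negative real number, so
$|\eta\Theta|\leq Be^{3u-9u/2}$.
\end{itemize}
Each bound is at most $2Be^{-u/8}$. The boundary has length $30u+2\leq31u$, and
\eqref{eq:T} holds along it. So the sum of the residues has absolute value at
most $\frac{31u}{2\pi}\cdot\frac4u\cdot2Be^{-u/8}\leq40Be^{-u/8}$.
\end{proof}

Write $h=\sum_ah_ax^a$ and define
\begin{equation}\label{eq:mu}
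\mu_j:=r|c|\,m^j\eta^{(j)}(0)=r|c|\sum_ah_aa^j\qquad(j\geq0),
\end{equation}
with $0^0:=1$. These numbers are integers by Lemma \ref{lem:height}. In the
setting of Lemma \ref{lem:root}, Lemma \ref{lem:extra} and the inequality
$B\geq3$ give
\begin{equation}\label{eq:key}
\Bigg|\omega\,\frac{\eta^{(j)}(0)}{j!}-\sum_{|k|\leq6u}w_{j,k}\,\phi(z_k)\Bigg|
\leq40Be^{-u/8}+24B^2e^{3u/8-u/2}\leq40B^2e^{-u/8}.
\end{equation}
So a polynomially large $u$ is enough to determine polynomially many of the
$\mu_j$, up to a common sign.

\subsection{The Recovery Algorithm}

\begin{algor}[Recovering an Outer Factor]\label{alg:det}
\mbox{}\\
\textbf{Input.} A polynomial $f\in\Z[x]$ with $t$ terms and degree $rm$, where
$r\geq2$, and an integer $J\geq rt$.\\
\textbf{Output.} If $f$ has a standard decomposition $(g,h)$ of degree $r$: the
polynomial $g(\sigma y)$ and the integers $\sigma\mu_0,\ldots,\sigma\mu_J$, for
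some $\sigma\in\{\pm1\}$.\\
\textbf{Description.}
\begin{enumerate}
\item[1:] Set
$U:=4800A+8\left\lceil\log_2\!\left(640B^2r^2|c|\,m^JJ!\right)\right\rceil$.
Carry out Steps 2--4 for every integer $u\in[U,2U]$.
\item[2:] Follow a continuous branch of $\log\Phi$ along $I_u$, by adding
principal logarithms of quotients of values of $\Phi$ at points spaced
$1/(2A)$ apart. Fix a value of $\log c$ and put
$\phi(z):=\exp\!\big(z+(\log\Phi(z)-\log c)/r\big)$.
\item[3:] For $0\leq j\leq J$, compute a number $\nu_j\in\Q[\ii]$ within
$1/(16r)$ of $r|c|\,m^jj!\sum_kw_{j,k}\,\phi(z_k)$.
\item[4:] Let $\kappa\geq1$ be least with $|\nu_\kappa|>1/2$, and let $\omega'$
be the $2r$th root of unity nearest to $\nu_\kappa/|\nu_\kappa|$. Record the
vector of integers nearest to $\nu_0/\omega',\ldots,\nu_J/\omega'$.
\item[5:] Let $(\mu'_0,\ldots,\mu'_J)$ be the vector recorded for more than
half of the $u$, and put $P(w):=\frac1{r|c|}\sum_{j\leq J}\mu'_jw^j/j!$.
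\item[6:] Solve $G(P(w))\equiv f(e^w)\pmod{w^{J+1}}$ for $G\in\Q[y]$ of degree
at most $r$. Output $G$ and $\mu'_0,\ldots,\mu'_J$.
\end{enumerate}
\end{algor}

\noindent
A value of $u$ is abandoned if one of Steps 2--4 is undefined or exceeds the
time bound proved below for good $u$. If Step 5 or Step 6 fails, there is no
output.

\begin{proof}[Proof of Theorem \ref{thm:det}]
\textbf{Correctness.} Suppose the standard decomposition exists. The function
$f(e^w)-f(1)$ is a nonzero exponential sum with at most $t+1$ terms. By the
non-vanishing of Vandermonde determinants, its order of vanishing at $w=0$ is
at most $t$. It is divisible by $h(e^w)-h(1)$, since $f=g(h)$. So the least
$\kappa_0\geq1$ with $\mu_{\kappa_0}\neq0$ satisfies $\kappa_0\leq t$. Let
$\sigma$ be the sign of $\mu_{\kappa_0}$.

Let $u$ be good. Between neighboring points of Step 2, a continuous branch of
$\log\Phi$ changes by at most $1$ in absolute value. So the principal
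logarithms give the correct increments, and Lemma \ref{lem:root} applies to
$\phi$. By \eqref{eq:key} and the choice of $U$,
\[
|\nu_j-\omega\mu_j|\leq\frac1{8r}\qquad(0\leq j\leq J).
\]
Hence $\kappa=\kappa_0$, and $\nu_\kappa/|\nu_\kappa|$ is within $1/(4r)$ of
$\sigma\omega$. Distinct $2r$th roots of unity are at least $2/r$ apart, so
$\omega'=\sigma\omega$. Step 4 therefore records $(\sigma\mu_j)_{j\leq J}$.
This vector does not depend on $u$, so by Lemma \ref{lem:good} it is the one
chosen in Step 5.

Thus $P$ is the Taylor polynomial of $\sigma h(e^w)$, and $G(y)=g(\sigma y)$
solves the linear system of Step 6. The powers $(P-P(0))^l$, for
$0\leq l\leq r$, have distinct orders of vanishing $l\kappa\leq J$. So the
solution is unique. Taking $J=rt$ gives the outer factor claimed in the
theorem.

If some equivalent inner factor has at most $s$ terms, then $h$ has at most
$s+1$, and we take $J:=\max\{rt,2s+2\}$. We then use Prony's method, as in
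\cite{BT}. By \eqref{eq:mu}, the sequence $(\sigma\mu_j)$ is linearly recurrent
with minimal polynomial $\prod_{h_a\neq0}(X-a)$. Its first $2s+2$ terms
determine this polynomial by linear algebra. The integer roots of this
polynomial are the exponents of $h$, and a Vandermonde system gives the
coefficients of $\sigma h$.

\smallskip\noindent
\textbf{Complexity Analysis.} We have $U=(J\size(f))^{O(1)}$. For each $u$ we
evaluate $\Phi$ at $O(UA)$ points, and the exponentials involved have arguments
of absolute value $O(rU)$. The weights $w_{j,k}$, the values $\phi(z_k)$, and
the factors $r|c|m^jj!$ are all bounded by $e^{O(U)}$. For good $u$, so is
$1/|\Phi|$ on $I_u$. It is therefore enough to compute the weights and the
values of $\Phi$ with error $e^{-CU}$, for a suitable absolute constant $C$.
This takes polynomial time, as does everything else in Steps 2--4. Step 6 and
Prony's method need only linear algebra and the integer roots of a dense
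polynomial, on data of polynomial size \cite{MCA}. The cut-off on Steps 2--4
makes the same bound hold for all $u$ and all inputs.
\end{proof}

\section{Proving Proposition \ref{prop:hard}}\label{sec:hard}
Given distinct positive integers $a_1,\ldots,a_k\leq m$, it is
$\mathbf{NP}$-complete to decide whether $m$ is a nonnegative integer
combination of the $a_l$ \cite{Lue}. Put $S:=\sum_lx^{-a_l}$ and
$f:=x^{2m}(1-4S)$, a monic polynomial with $k+1$ terms. Then
\[
f^{1/2}=x^m\Big(1-2\sum_{j\geq1}C_{j-1}S^j\Big),
\]
where the $C_j>0$ are the Catalan numbers. No cancellation occurs in the sum.
So the constant term of $f^{1/2}$ is nonzero exactly when $x^{-m}$ appears in
some $S^j$, that is, when $m$ is such a combination. \qed

\section{Decomposing Sparse Polynomials over $\Q$}\label{sec:main}
When $f$ has no outer factor of degree $r$, Algorithm \ref{alg:det} may still
output a polynomial $g$. We must detect this without knowing $h$. For
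polynomials over a field $F$, let $N(g,f)$ be the number of irreducible factors
of $g(y)-f(x)$ over $\overline F$. In particular, $N(g,g)$ refers to
$g(y)-g(x_1)$. We will compare these two numbers.

\begin{ex}
Let $g=y^4$ and $f=(x^4+x)^2$. Then $g(y)-f(x)$ is reducible, although $f$ has
no outer factor of degree $4$. Here $N(g,f)=2$, while $N(g,g)=4$.
\end{ex}

The proof of our criterion uses the monodromy method that Fried developed for
polynomials with separated variables \cite{Fri}.

\begin{lem}\label{lem:comp}
Let $F$ be an algebraically closed field of characteristic $p>r\geq2$. Let
$g\in F[y]$ have degree $r$, and let $f\in F[x_1,\ldots,x_n]$ be non-constant.
\begin{enumerate}
\item If $g$ is an outer factor of $f$, then $N(g,f)\geq N(g,g)$.
\item If $N(g,f)\geq N(g,g)$, then $f$ has an outer factor of degree $r$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $g(y)-f$ is separable in $y$, and its factors can be taken monic
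in $y$. For (1), substitute the inner factor for $x_1$ in the factorization of
$g(y)-g(x_1)$.

For (2), put $z:=f$. Let $\Omega$ be the splitting field of $g(y)-z$ over
$F(z)$, inside an algebraic closure of $F(x):=F(x_1,\ldots,x_n)$. Let $G$ be
its Galois group, and let $V$ be the $r$-dimensional complex permutation
representation of $G$ on the roots. Put $M:=\Omega\cap F(x)$ and
$\Gamma:=\operatorname{Gal}(\Omega/M)$. Then $\Gamma$ is the Galois group of
$g(y)-f$ over $F(x)$, so $N(g,f)$ is the number of orbits of $\Gamma$ on the
roots. Similarly, $N(g,g)$ is the number of orbits of the stabilizer of one
root. With $W:=\C[G/\Gamma]$, Frobenius reciprocity gives
\begin{equation}\label{eq:hom}
N(g,f)=\dim\operatorname{Hom}_G(W,V),\qquad
N(g,g)=\dim\operatorname{Hom}_G(V,V).
\end{equation}

A subfield of $F(x)$ that has transcendence degree $1$ over $F$ and contains a
non-constant polynomial is generated by a polynomial
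\cite[Sec.\ 1.2, Thms.\ 3 and 4]{Sch}. So $M=F(v)$ with $v$ a polynomial, and
$f=g_1(v)$ for a rational function $g_1$. Coprime univariate polynomials stay
coprime after substituting $v$, so $g_1$ is in fact a polynomial. Its degree is
$[G:\Gamma]$.

Let $G_\infty\leq G$ be the Galois group of $g(y)-z$ over $F((1/z))$. Their
Newton polygons show that $g(y)-z$ and $g_1(y)-z$ are both irreducible over
this field. Since $p\nmid r$, its only extension of degree $r$ is the cyclic
extension $F((z^{-1/r}))$. So $G_\infty$ is cyclic of order $r$, and it acts
transitively both on the roots of $g(y)-z$ and on $G/\Gamma$. It follows that
$\deg g_1\leq r$. It also follows that $V$ and $W$ are multiplicity-free as
representations of $G_\infty$, and hence of $G$.

By \eqref{eq:hom}, $N(g,g)$ now counts the irreducible constituents of $V$,
and $N(g,f)$ counts those that also occur in $W$. Our hypothesis thus forces
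$V$ to embed in $W$. So $r\leq\dim W=\deg g_1$, and $g_1$ is an outer factor of
degree $r$.
\end{proof}

We can find $N(g,f)$ by sampling, thanks to the following explicit form of the
Lang--Weil estimate.

\begin{thm}[Cafure--Matera {\cite[Thm.\ 5.2]{CM}}]\label{thm:cm}
The number of zeros in $\F_q^{n+1}$ of an absolutely irreducible polynomial of
degree $\delta$ in $n+1$ variables over $\F_q$ differs from $q^n$ by at most
$(\delta-1)(\delta-2)q^{n-1/2}+5\delta^{13/3}q^{n-1}$.
\end{thm}

\begin{lem}\label{lem:count}
Let $2\leq r\leq d$, and let $q\geq10^4d^6$ be a power of a prime $p>d$ with
$q\equiv1\pmod r$. Let $f\in\F_q[x_1,\ldots,x_n]$ be non-constant, of degree at
most $d$, with leading term $cx^\alpha$ where $r\mid\alpha$. Let $g\in\F_q[y]$
have leading term $cy^r$. Then the average, over $\xi\in\F_q^n$, of the number
of distinct roots of $g(y)-f(\xi)$ in $\F_q$ is within $1/16$ of $N(g,f)$.
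\end{lem}

\begin{proof}
We first show that each absolutely irreducible factor $P$ of $g(y)-f$, taken
monic in $y$, is defined over $\F_q$. Let $\deg\widehat f=rm$. The polynomial
$c^{-1}x^{-rm}\big(g(x^mY)-\widehat f\,\big)$ has coefficients in
$\F_q[[1/x]]$ and reduces to $Y^r-1$, which has $r$ distinct roots in $\F_q$.
By Hensel's Lemma, $g(y)-\widehat f$ splits into linear factors over
$\F_q((1/x))$. So its monic factor $\widehat P(x,y)$ has coefficients in
$\F_q$. Since $P$ has degree less than $D$ in each $x_l$, it has the same
coefficients as $\widehat P$.

Now apply Theorem \ref{thm:cm} to the $N(g,f)\leq r$ factors. A common zero of
two factors satisfies $g'(y)=0$ and $f(x)=g(y)$. There are at most $rdq^{n-1}$
such points, and each is counted at most $r$ times. The average therefore
differs from $N(g,f)$ by at most
\[
r\big(d^2q^{-1/2}+5d^{13/3}q^{-1}\big)+r^2dq^{-1}
\leq d^3q^{-1/2}+6d^6q^{-1}<\tfrac1{16}.\qedhere
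\]
\end{proof}

In our final algorithm, $C$ is a sufficiently large absolute integer constant.

\begin{algor}[Finding All Non-Monomial Decompositions]\label{alg:main}
\mbox{}\\
\textbf{Input.} A non-constant $f\in\Z[x_1,\ldots,x_n]$ with leading term
$cx^\alpha$, and $\eps\in(0,1)$.\\
\textbf{Output.} With probability at least $1-\eps$, the list described in
Theorem \ref{thm:main}.\\
\textbf{Description.}
\begin{enumerate}
\item[1:] Set $X:=CD^{10n}\lceil\log_2(2L)\rceil^2$. Carry out Steps 2--5 for
each $r\in\{2,\ldots,2t(t+1)\}$ such that $r\mid\alpha$ and some exponent
vector of $f$ is not an integer multiple of $\alpha/r$.
\item[2:] Run Algorithm \ref{alg:det} on $\widehat f$ with $J=rt$, and call the
resulting polynomial $g$. If its leading term is $-cy^r$, replace $g(y)$ by
$g(-y)$. Pass to the next $r$ unless we now have a polynomial $g$ with leading
term $cy^r$ and $(rc)^rg\in\Z[y]$.
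\item[3:] Choose a uniformly random prime $p\in[X,2X]$. If $p\mid rc$, vote no
and skip Step 4. Otherwise construct $\F_q$, where $q:=p^{\varphi(r)}$ and
$\varphi$ is Euler's function.
\item[4:] Let $E_f$ be the mean number of distinct roots of $g(y)-f(\xi)$ in
$\F_q$, over $Cr^2$ independent uniform points $\xi\in\F_q^n$. Define $E_g$
likewise from $g(y)-g(\xi)$, with $\xi\in\F_q$. Vote yes if $E_f>E_g-\frac12$,
and no otherwise.
\item[5:] Perform Steps 3--4 independently $C\lceil\log_2(2t/\eps)\rceil$
times in all. Add $g$ to the list if most of the votes are yes.
\end{enumerate}
\end{algor}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Correctness.} By Section \ref{sub:kron}, there is at most one class of
decompositions for each $r$, and it can exist only if $r\mid\alpha$. It is
monomial exactly when all exponent vectors of $f$ are integer multiples of
$\alpha/r$. Together with Theorem \ref{thm:zan}, this shows that Step 1 keeps
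the degrees of all non-monomial classes and of no monomial class.

Fix an $r$ kept by Step 1, and note that $r\leq d$. If $f$ has an outer factor
of degree $r$, then Step 2 finds one, by Section \ref{sec:det}, and keeps it,
by Lemma \ref{lem:height}. So it is enough to show that each vote correctly
reports, with probability at least $3/4$, whether $f$ has an outer factor of
degree $r$.

If it has one, put $\Delta:=rc$. If not, take $\Delta$ from Lemma
\ref{lem:primes}. In both cases $\Delta$ has $O(D^{3n}\log(2L))$ prime factors,
while $[X,2X]$ contains at least $\sqrt X$ primes. So $p\mid\Delta$ with
probability at most $1/12$. We also allow probability $1/12$ for a time-out in
the standard randomized routines that produce $p$, the field $\F_q$, and its
random elements.

Suppose $p\nmid\Delta$, and consider $N(g,f)$ and $N(g,g)$ for the reductions
mod $p$. If $f$ has an outer factor of degree $r$, then $f=g(h)$ with $rc\,h$
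integral. This identity can be reduced mod $p$, so $N(g,f)\geq N(g,g)$ by Lemma
\ref{lem:comp}(1). Otherwise, Lemmas \ref{lem:primes} and \ref{lem:comp}(2)
give $N(g,f)\leq N(g,g)-1$.

Lemma \ref{lem:count} applies to both averages sampled in Step 4. Every sample
lies in $[0,r]$. So by Hoeffding's inequality, with probability at least
$11/12$, both $E_f$ and $E_g$ are within $1/8$ of their expectations. Then
$E_f-E_g$ is within $3/8$ of $N(g,f)-N(g,g)$, and the vote is correct. The
three failure probabilities add up to $1/4$, as required. By Hoeffding's
inequality again, the majority in Step 5 is wrong with probability at most
$\eps/(2t(t+1))$. A union bound over $r$ finishes the proof of correctness.

\smallskip\noindent
\textbf{Complexity Analysis.} There are $O(t^2)$ values of $r$, each of size
$O(t^2)$. So Step 2 takes time $\size(f)^{O(1)}$ by Theorem \ref{thm:det}.
Since $\log q=O(r\log X)=\size(f)^{O(1)}$, Step 3 takes randomized polynomial
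time \cite{MCA}. In Step 4 we compute $f(\xi)$ by repeated squaring, and obtain
the number of roots as the degree of $\gcd(y^q-y,\,g(y)-f(\xi))$, after
reducing $y^q$ modulo $g(y)-f(\xi)$ by repeated squaring. This also takes
polynomial time. Step 5 contributes a factor $O(\log(2t/\eps))$.
\end{proof}

\end{document}
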